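\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\git}{/\!\!/}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
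\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Essential divisors of the moduli space]{Essential divisors of the moduli space of bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth complex projective curve of genus $g\ge 3$, and write $M$ for the moduli space of semistable bundles of rank $r$ with a fixed determinant of degree $d$. For $(r,d)=(2,0)$, Kiem and Li blew down Kirwan's desingularization of $M$ to Seshadri's, on which one exceptional divisor is left. We determine which exceptional divisors can be removed, for all $r$ and $d$ and for every desingularization. If $h=\gcd(r,d)$, exactly $\lfloor h/2\rfloor+\#\{e\ge 3: e\mid h\}$ exceptional divisors appear on all desingularizations, and we describe them by filtrations of bundles. As an application, the Nash map of $M$ is bijective if and only if $h\le 2$. We also show that a projective desingularization with no other exceptional divisors exists for $h=2$ and does not exist for $h\ge 5$.
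\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge 3$ and a line bundle $\xi$ of degree $d$ on it. Write $M$ for the moduli space of semistable bundles of rank $r$ with determinant $\xi$, and put
$$h=\gcd(r,d),\qquad m=r/h .$$
Since $M$ is smooth when $h=1$, we assume $h\ge 2$. A \emph{desingularization} will mean a proper birational morphism from a smooth variety which is an isomorphism over the smooth locus.

For $(r,d)=(2,0)$, explicit desingularizations $S$, $N$ and $K$ are due to Seshadri \cite{Se}, Narasimhan and Ramanan \cite{NR}, and Kirwan \cite{Ki2}. Kiem and Li \cite{KL} found a morphism $K\to S$ and factored it into two blow-downs, and Choe, Choy and Kiem \cite{CCK} identified the intermediate variety with $N$. These blow-downs remove all but one of the $2^{2g+1}+1$ exceptional divisors of $K$. Yoo \cite{Yo} obtained an analogue for rank 2 Higgs bundles, and Balaji \cite{Ba} has taken up Seshadri's method for other structure groups. In higher rank there is still Kirwan's partial desingularization \cite{Ki1}. However, the variety of specializations of the $h\times h$ matrix algebra, on which Seshadri's construction rests, is singular for $h\ge3$ \cite{LR}. So there is no evident smooth variety to blow down to.

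One can still ask which divisors can be removed. An exceptional divisor is \emph{essential} if it appears on every desingularization. As $M$ is locally factorial \cite{DN}, this agrees with the notion of Nash \cite{Na,IK}. In these terms, the theorem of Kiem and Li shows that in rank 2 only the divisor over the Kummer variety is essential.

Our first main result (Theorem \ref{main}) gives the answer in every rank and degree. Let $h=h_1+\dots+h_s$, and take a general bundle filtered by subbundles of slope $d/r$ with successive quotients of ranks $mh_1,\dots,mh_s$. The order of vanishing along the locus where the filtration deforms defines a divisor $v_{(h_1,\dots,h_s)}$ over $M$. We prove that \emph{the essential divisors of $M$ are precisely}
\begin{enumerate}
\item[(a)] $v_{(k,h-k)}$ \emph{for} $1\le k\le h/2$, \emph{and}
\item[(b)] $v_{(h/e,\dots,h/e)}$ \emph{for} $e\mid h$, $e\ge 3$.
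\end{enumerate}
Any other exceptional divisor of any desingularization is contracted by a birational map to some projective desingularization. In particular this applies to every divisor lying over bundles with a repeated stable summand. In rank 2 these are the divisors which Kiem and Li blow down. For trivial determinant and $r=2,3,4,5,6$ there are $1,2,3,3,5$ essential divisors.

The divisors (a) lie over the components of the singular locus. The divisors (b) are forced by the Brauer class which obstructs a universal bundle. It follows from Biswas, Hogadi and Holla \cite{BHH} that this class ramifies somewhere on each desingularization; see \cite{BPT} for quiver moduli. We locate divisors on which it must do so. The harder part is to remove all other divisors. We first reduce to invariants of matrices by a Zariski local argument. Near a point with a repeated summand, we apply Kirwan's procedure to only part of the variables. Translations in the remaining variables are then still defined, and they move the center of the divisor. This cannot happen to an essential divisor. Over the other strata we classify the orders which the matrices can generate.

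Our second result (Corollary \ref{nash}) settles Nash's problem on arcs for $M$. The families of arcs through the singular locus account for the divisors (a) only, so the Nash map fails to be surjective exactly when $h\ge 3$. The first singularities with this behavior were found by Ishii and Koll\'ar \cite{IK}, and in dimension three by de Fernex \cite{dF}.

The third result (Theorem \ref{minimal}) concerns removing all inessential divisors at once. For $h=2$ this can be done, and every desingularization has a birational contraction onto the resulting variety, which is $S$ in rank 2. Here we use the theorem of Kiem and Li. The contraction need not be a morphism (Remark \ref{nomorphism}). For $h\ge5$ every projective desingularization has an inessential divisor. We do not know whether this is so for $h=3,4$.

Section 2 compares $M$ with matrix invariants, and section 3 constructs the divisors. In section 4 we show that (a) and (b) are essential, and in section 5 that no other divisor is. Section 6 contains the applications.

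\section{Matrix invariants}

A \emph{divisor over} a variety is a prime divisor on a normal birational model, identified with its valuation $v$. It \emph{appears} on a normal model if its center there has codimension one. The restriction of $v$ to a subfield is trivial or a multiple of a divisor. If the variety is locally factorial, the preimage of its singular locus in any desingularization has pure codimension one.

\subsection{The quotient}
Put
$$n=m^2(g-1)+1\ge 3,\quad G=PGL(h),\quad \fg=sl(h),\quad R=\fg^n,\quad V=R\git G .$$
Points of $R$ are written $x=(x_1,\dots,x_n)$. Algebras contain $1$, and a superscript $0$ denotes the trace zero part. We use the following facts from \cite{Pr,LP}. The first two also hold for $n=2$.
\begin{enumerate}
\item The ring $\cO(V)$ is generated by traces of words in the $x_i$. The algebra $\bT$ of equivariant polynomial maps $R\to\Mat_h$ is generated over $\cO(V)$ by the $x_i$, and is a finite module.
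\item The closed orbits are those of semisimple tuples. Over the open set $V^s$ of irreducible tuples, $R\to V$ is a principal $G$-bundle and $\bT$ is an Azumaya algebra.
\item The smooth locus of $V$ is $V^s$.
\end{enumerate}
Since $G$ is connected and has no characters, $V$ is factorial.

A \emph{composition} is a sequence $\bh=(h_1,\dots,h_s)$ of positive integers with sum $h$, where $s\ge2$. We abbreviate $(h/e,\dots,h/e)$ to $[e]$. Let $\fq_\bh\subset\Mat_h$ be the algebra of block upper triangular matrices of type $\bh$, and put $Q_\bh=(\fq_\bh^0)^n\subset R$.

\begin{lemma}\label{delta}
There is $\delta\in\cO(V)$ which vanishes on $V-V^s$ and has order exactly one along every $Q_\bh$.
\end{lemma}

\begin{proof}
Take
$$\delta=\sum_{\tau\in S_h}\sgn(\tau)\tr\big(x_1^{\tau(1)-1}x_2\,x_1^{\tau(2)-1}x_2\cdots x_2\,x_1^{\tau(h)-1}x_3\big).$$
When $x_1$ is diagonal, $\delta$ is the Vandermonde determinant of its entries times
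$$\sum_{\tau\in S_h}\sgn(\tau)\,(x_2)_{\tau(1)\tau(2)}\cdots(x_2)_{\tau(h-1)\tau(h)}(x_3)_{\tau(h)\tau(1)} .$$
Each term vanishes if $x_2$ and $x_3$ preserve a nonzero proper coordinate subspace. By density, $\delta$ vanishes on each $Q_\bh$. If $x_1$ has distinct entries, $x_2=\sum e_{a,a+1}$ and $x_3=te_{h1}$, then $\delta$ is a nonzero constant times $t$.
\end{proof}

\subsection{Orders}\label{orders}
Let $v$ be a discrete valuation of a field $L\supset\cc(V)$ with $v\ge0$ on $\cO(V)$, and let $\kappa$ be its residue field. In the central simple algebra $A=\bT\otimes L$, the $x_i$ generate an $\cO_v$-order $\Lambda_v$. It is Azumaya if and only if the center of $v$ meets $V^s$.

Let $\hO=\bar\kappa[[t]]$ be the completed strict henselization of $\cO_v$. Over its fraction field $A$ splits, and any order is conjugate to a subring of $\Mat_h(\hO)$. Such a conjugation makes $x$ an $\hO$-point of $R$ lifting the given point of $V$. Put
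$$\Gamma_\bh=\fq_\bh\otimes\hO+t\Mat_h(\hO),\qquad \Gamma_{[1]}=\Mat_h(\hO).$$
We need three classical facts \cite{Re,AM,CTS}.
\begin{enumerate}
\item[(O1)] Let $e$ be the order of the residue of the Brauer class of $A$ at $v$. A maximal $\cO_v$-order $\Gamma$ satisfies $(\rad\Gamma)^e=\mathfrak m_v\Gamma$, and $\Gamma\otimes\hO$ is conjugate to $\Gamma_{[e]}$.
\item[(O2)] An order whose radical is invertible, and whose quotient by the radical is simple, is maximal. In particular Azumaya orders are maximal.
\item[(O3)] Let $\cO$ be a local ring of a smooth variety. A Brauer class of its fraction field with zero residue at all primes of height one comes from $\mathrm{Br}(\cO)$.
\end{enumerate}

\subsection{Charts}
An essential divisor may become inessential on an \'etale cover, so we have to compare $M$ and $V$ in the Zariski topology. Let $\cM$ be the smooth stack of semistable bundles of rank $r$ whose determinant is isomorphic to $\xi$. A polystable bundle has the form $\bigoplus F_i\otimes\cc^{l_i}$, with distinct stable bundles $F_i$ of ranks $mh_i$ and $\sum h_il_i=h$.

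\begin{proposition}\label{chart}
Each point of $M$ has an affine open neighborhood $U$ with a smooth morphism $U\to V$ such that
$$\cM|_U\cong[R_U/GL(h)],\qquad R_U=U\times_VR .$$
Stable summands of ranks $mh_i$ and multiplicities $l_i$ correspond to irreducible summands of dimensions $h_i$ and multiplicities $l_i$.
\end{proposition}

We call such a $U$ a \emph{chart}. The use of a rank $h$ bundle of weight one in the proof goes back to King and Schofield \cite{KS}.

\begin{proof}
Let the point be $E=\bigoplus F_i\otimes\cc^{l_i}$. Put $H=\mathrm{Aut}\,E=\prod GL(l_i)$ and $P=\bigoplus(\cc^{l_i})^{\oplus h_i}$. Take an affine neighborhood $U$. Taking sections over $\cM|_U$ is exact, so every $H$-invariant jet at $E$ of a section of a vector bundle extends over $\cM|_U$.

Fix $p\in X$ and $j\gg0$. The spaces $E_p$ and $H^0(E(jp))$ are the fibers of vector bundles $\cP_1$ and $\cP_2$ on $\cM$. As $H$-modules they are $P^{\oplus m}$ and $P^{\oplus m'}$, where $m'=d/h+m(j+1-g)$ is prime to $m$. Choose $a_1,a_2>0$ with $a_2m'-a_1m=1$, and a map $\cP_1^{\oplus a_1}\to\cP_2^{\oplus a_2}$ injective at $E$. After shrinking $U$, its cokernel $\cP$ is a vector bundle of rank $h$. Its fiber at each polystable bundle is given by the same formula as $P$.

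Any $n$ trace zero endomorphisms of $\cP$ and $n-g$ functions on $U$ define a morphism
$$\Phi:\cM|_U\to[R/GL(h)]\times\bA^{n-g}.$$
A semisimple algebra over $\cc$ has two generators. So we can choose the endomorphisms such that their values $b\in R$ at $E$ generate $\End_HP$. Then $b$ has a closed orbit and stabilizer $H$. In the representation ring of $H$ we have, using Riemann--Roch in the first line,
\begin{align*}
H^1(\mathcal{E}nd_0E)&=(n-1)\End P+\mathrm{Lie}\,H-g,\\
\fg^n/[\fg,b]&=(n-1)\End P+\mathrm{Lie}\,H-n .
\end{align*}
Hence we can choose the first order jets so that $\Phi$ is \'etale at $E$. Apply Luna's fundamental lemma \cite{Lu} on an \'etale slice at $E$. After shrinking $U$, it shows that $\Phi$ is the base change of an \'etale morphism $U\to V\times\bA^{n-g}$. The last assertion follows by comparing stabilizers and their actions on the fibers of $\cP$.
\end{proof}

\section{Construction of the divisors}

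Let $w_\bh$ be the restriction to $\cc(V)$ of the order of vanishing along $Q_\bh$. By Lemma \ref{delta} it takes the value $1$, so it is a divisor over $V$. We now transfer it to $M$.

Consider a bundle $F_1\oplus\dots\oplus F_s$ with distinct stable summands of ranks $mh_i$. Its automorphism group is $T=(\cc^*)^s$. Luna's theorem gives a slice $\Sigma$ such that $\Sigma\git T$ is \'etale over $M$ and over the toric variety
\begin{equation}\label{toric}
\Big(N_0\oplus\bigoplus_{i\ne j}N_{ij}\Big)\git T,\qquad N_{ij}=\mathrm{Ext}^1(F_j,F_i)\ne0,
\end{equation}
where $T$ acts trivially on $N_0$. The variety $V$ has local models of the same form. Choose coordinates on $N_{ij}$ and call them \emph{arrows from $i$ to $j$}. The invariant monomials in the arrows are the products of oriented cycles.

Let $\rho=(I_1,\dots,I_k)$ be an ordered partition of $\{1,\dots,s\}$ with $k\ge2$. Its \emph{type} is the composition with parts $\sum_{i\in I_a}h_i$. Let $\nu_\rho$ be the monomial valuation which counts the arrows going from a block to an earlier block. A cycle enters $I_1$ as often as it leaves, so $\nu_\rho$ does not change when the blocks are rotated cyclically.

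\begin{lemma}\label{divisors}
For each composition $\bk$ there is a divisor $v_\bk$ over $M$ with the following properties.
\begin{enumerate}
\item Its center is the closure of the locus of direct sums of stable bundles of ranks $mk_1,mk_2,\dots$.
\item If a chart $U$ meets the center, then $Q_{\bk,U}=U\times_VQ_\bk$ is smooth and irreducible, and $v_\bk$ is the order of vanishing along $Q_{\bk,U}\subset R_U$. Otherwise $Q_{\bk,U}$ is empty.
\item If $w_\bk$ appears on a model $Y\to V$, no divisor of $U\times_VY$ other than $v_\bk$ lies over it.
\item In a local model \eqref{toric}, the divisors lying over $v_\bk$ whose centers contain the origin are the $\nu_\rho$ with $\rho$ of type $\bk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Q_\bk$ is the attracting set of a one-parameter subgroup $\lambda$ of $GL(h)$. Thus $Q_{\bk,U}$ is a vector bundle over the fixed locus $(R_U)^\lambda$, which is smooth over $R^\lambda$. The points whose blocks are irreducible and pairwise inequivalent are dense in $(R_U)^\lambda$. Modulo the connected group $\prod GL(k_i)$, they are the sequences $(F_1,F_2,\dots)$ of distinct stable bundles of slope $d/r$ and ranks $mk_i$ whose sum lies in $U$. The variety of all sequences of stable bundles of these ranks and slope with $\bigotimes\det F_i\cong\xi$ is irreducible, being a fibration over a power of the Jacobian with irreducible fibers. So $Q_{\bk,U}$ is smooth, and irreducible if nonempty. In that case define $v_\bk$ by (2).

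The exceptional divisor of the blow-up of $R$ along $Q_\bk$ dominates the divisor $w_\bk$ of $Y$. After the smooth base change $U\to V$ it is still irreducible, and it dominates every divisor over $w_\bk$. This gives (3).

In the same way, the divisors in (4) come from the components of the attracting set of $\lambda$ in $GL(h)\times^T\Sigma$. Those meeting the fiber over the origin correspond to the one-parameter subgroups of $T$ conjugate to $\lambda$, that is, to the $\rho$ of type $\bk$. The attracting set in $\Sigma$ of such a subgroup is cut out by the arrows which $\nu_\rho$ counts. This gives (4).

Two charts with nonempty $Q_{\bk,U}$ contain a common general direct sum of type $\bk$. By (4) they define the same valuation, and its center is as in (1).
\end{proof}

In particular $v_\bk$ depends only on the cyclic order of $\bk$. We can now state the main result.

\begin{theorem}\label{main}
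The essential divisors of $M$ are the $v_{(k,h-k)}$ with $1\le k\le h/2$ and the $v_{[e]}$ with $e\mid h$, $e\ge3$. For any other exceptional divisor over $M$, there is a projective desingularization on which it does not appear.
\end{theorem}

The listed divisors have distinct centers, so they are distinct.

\section{Divisors that cannot be blown down}

This section proves that the divisors of Theorem \ref{main} are essential.

\begin{lemma}\label{compare}
Let $v$ be a divisor over $M$ whose center meets a chart $U$. If $\Lambda_v\otimes\hO$ is conjugate to a subring of $\Gamma_\bh$, then $v\ge v_\bh\ge0$ on $\cO(U)$.
\end{lemma}

\begin{proof}
The arc $\Spec\hO\to U$ lifts to $R_U$ with its closed point in the smooth subvariety $Q_{\bh,U}$. A function of order $k$ along $Q_{\bh,U}$ lies in the $k$-th power of its ideal.
\end{proof}

\begin{lemma}\label{residue}
The residue of the Brauer class of $A=\bT\otimes\cc(U)$ at $v_{[e]}$ has order $e$, for any chart $U$ meeting the center of $v_{[e]}$.
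\end{lemma}

\begin{proof}
Put $v=v_{[e]}$. Let $\Pi$ be the $e\times e$ block matrix with identity blocks in positions $(i,i+1)$, with $t$ times the identity in position $(e,1)$, and with zeros elsewhere. Then $\Pi^e=t$. Let $\Omega$ be the affine space whose coordinates are $t$ and block diagonal matrices $a_{jk}$ with $\tr a_{j0}=0$. Map it to $R$ by
$$x_j=\sum_{k=0}^{e-1}a_{jk}\Pi^k .$$
Thus the blocks of $x_j$ below the diagonal are $t$ times coordinates, and the other blocks are coordinates. By Lemma \ref{divisors}, the divisor $t=0$ in $U\times_V\Omega$ is irreducible, and its local ring $\cO'$ dominates $\cO_v$. The function $\delta$ is a uniformizer of both rings.

Conjugation by $\Pi$ rotates the blocks of each $a_{jk}$. It is an automorphism of $\Omega$ over $V$ which fixes $t$, so it induces an automorphism $\theta$ of $\cO'$ over $\cO_v$.

The order $\Gamma=\fq_{[e]}\otimes\cO'+t\Mat_h(\cO')$ has a basis of elements $e_{ab}$ or $te_{ab}$. Modulo $t$ it is generated by a regular diagonal matrix and the sum of the off-diagonal basis elements, hence by the generic tuple. Therefore $\Lambda_v\otimes\cO'=\Gamma$. Since $\rad\Gamma=\Pi\Gamma$, we get $(\rad\Lambda_v)^e=\mathfrak m_v\Lambda_v$.

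The $e$ simple factors of $\Gamma/\rad\Gamma$ are distinguished by the characteristic polynomials of the diagonal blocks of $x_1$, which $\theta$ permutes cyclically. So $1\otimes\theta$ permutes these factors transitively, and $\Lambda_v/\rad\Lambda_v$ is simple. Now apply (O2) and (O1).
\end{proof}

\begin{proposition}\label{lower}
The divisors $v_{(k,h-k)}$ and $v_{[e]}$ appear on every desingularization $Y$ of $M$.
\end{proposition}

\begin{proof}
Let $v$ be one of them, let $q$ be the generic point of its center on $Y$, and let $U$ be a chart containing the image of $q$. Some exceptional prime divisor $D$ passes through $q$, and $v\ge\ord_D$ on $\cO_{Y,q}\supset\cO(U)$. It suffices to prove the opposite inequality on $\cO(U)$.

Suppose $v=v_{(k,h-k)}$. As $D$ lies over the singular locus, the reduction of $x$ at $\ord_D$ has a nonzero proper invariant subspace, of dimension $j$ say. Lemma \ref{compare} gives $v\ge\ord_D\ge v_{(j,h-j)}$. So the center of $v$ lies in that of $v_{(j,h-j)}$. This forces $j=k$ or $j=h-k$, and hence $v_{(j,h-j)}=v$.

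Suppose $v=v_{[e]}$. The function $\delta$ vanishes on every exceptional divisor through $q$, while $v(\delta)=1$. So $D$ is the only one. Let $e'$ be the order of the residue of $[A]$ at $D$. Since $\bT$ is Azumaya over $V^s$, the class $e'[A]$ has zero residue at all height one primes of $\cO_{Y,q}$. By (O3) it has zero residue at $v$, and Lemma \ref{residue} gives $e\mid e'$. By (O1), the order $\Lambda_{\ord_D}\otimes\hO$ is conjugate to a subring of $\Gamma_{[e']}\subset\Gamma_{[e]}$. Hence $\ord_D\ge v$ by Lemma \ref{compare}.
\end{proof}

\section{Blowing down the remaining divisors}

The main work in this section is to prove the following.

\begin{proposition}\label{upper}
Every essential divisor of $V$ is some $w_{(k,h-k)}$ or some $w_{[e]}$.
\end{proposition}

Theorem \ref{main} is deduced from it in \S\ref{end}.

\subsection{Two tools}
The first tool lets us work with models which are not proper.

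\begin{lemma}\label{patch}
Let $W$ be a locally factorial quasi-projective variety. Let $Y\to W$ be a birational morphism from a smooth variety which restricts to an open immersion over the smooth locus. Then every scheme point $q$ of $Y$ has a neighborhood which is an open subset of a projective desingularization of $W$. In particular, if an essential divisor of $W$ has a center on $Y$, it appears on $Y$.
\end{lemma}

\begin{proof}
We may take $Y$ affine, over an affine open set $W_0\subset W$. Write generators of $\cO(Y)$ as $a_1/a_0,\dots,a_l/a_0$, where $a_0,\dots,a_l$ are coprime in the local ring of $W$ at the image of $q$. After shrinking, the $a_i$ are regular on $W_0$ and vanish together on no divisor. Then $a_0$ vanishes on no divisor of $Y$ which meets the preimage of the smooth locus.

So if $I$ is the ideal of the singular locus, $I^k\cO_Y\subset a_0\cO_Y$ for some $k$. With $J=(a_0,\dots,a_l)+I^k$ we have $\cO(Y)=\cO(W_0)[J/a_0]$. Thus $Y$ is open in the blow-up of $W$ along the closure of the subscheme defined by $J$, which is supported in the singular locus. Resolve this blow-up projectively without changing its smooth locus.
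\end{proof}

The second tool is functorial resolution \cite[3.36 and 3.9.1]{Ko}, \cite[\S4]{GKK}.
\begin{enumerate}
\item[(F)] Every variety has a desingularization which commutes with smooth morphisms and to which the local flows of all vector fields lift.
\end{enumerate}
The lifted vector fields are tangent to each exceptional divisor.

From here until \S\ref{end}, $v$ is an essential divisor of $V$, with center $C\subset V$, and $\hat\Lambda=\Lambda_v\otimes\hO\subset\Mat_h(\hO)$.

\begin{lemma}\label{generic}
For $f\in\cO(V)$ we have
$$v(f)=\min\{\ord_tf(y): y\in(\hat\Lambda^0)^n\}.$$
Moreover, $C$ is the closure of the image of $(B^0)^n$ for a proper semisimple subalgebra $B\subset\Mat_h$.
\end{lemma}

\begin{proof}
An element $\theta\in(\bT^0)^n$ is an invariant vector field on $R$. It induces one on $V$, and $v(\theta f)\ge v(f)$ by (F). Write $D^kf$ for the $k$-th derivative of $f$ on $R$. Then
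$$D^kf(\theta_1,\dots,\theta_k)=\theta_1\big(D^{k-1}f(\theta_2,\dots,\theta_k)\big)-\sum_{i\ge2}D^{k-1}f(\theta_2,\dots,D\theta_i(\theta_1),\dots,\theta_k),$$
and $D\theta_i(\theta_1)\in(\bT^0)^n$. By induction all these invariants have value at least $v(f)$. The $\theta(x)$ span $(\hat\Lambda^0)^n$, so Taylor's formula at $x$ gives $\ord_tf(y)\ge v(f)$. Equality holds for $y=x$.

After a conjugation, the image of $\hat\Lambda$ in $\Mat_h(\bar\kappa)$ is the direct sum of its radical and $B\otimes\bar\kappa$, for some semisimple $B\subset\Mat_h$. Traces of words do not see the radical. By the first part, $v(f)>0$ if and only if $f$ vanishes on $(B^0)^n$.
\end{proof}

In what follows we write $x'=(x_1,\dots,x_{n-1})$, $R'=\fg^{n-1}$ and $V'=R'\git G$.

\subsection{Divisors over the strata with a repeated summand}
For $h=2$ the next statement says that no essential divisor lies over the vertex of $V$, which is what the two blow-downs of \cite{KL} show.

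\begin{proposition}\label{free}
The commutant $B^c$ of $B$ is commutative. Equivalently, $B$ contains a Cartan subalgebra of $\Mat_h$.
\end{proposition}

\begin{proof}
\emph{Step 1. Splitting off the directions $[B^c,B^c]$.}
Let $C'\subset V'$ be the closure of the image of $C$. Since $n-1\ge2$, a general tuple in $(B^0)^{n-1}$ generates $B$. Replace $V'$ by an affine neighborhood of the generic point of $C'$, and $R'$, $R$, $V$ by its preimages. By Lemma \ref{patch}, $v$ stays essential. We may then assume that every semisimple tuple over $C'$ generates a conjugate of $B$. These tuples form a smooth closed subvariety $\Xi'\subset R'$. We write $B_{x'}$ for the algebra generated by $x'\in\Xi'$.

Over $\Xi'$, orthogonal projection onto $[B_{x'}^c,B_{x'}^c]$ for the trace form is an equivariant idempotent $\epsilon$ of the trivial bundle $\fg$. The map
$$(\cO(R')\otimes\End\fg)^G\to(\cO(\Xi')\otimes\End\fg)^G$$
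is a surjection of finite $\cO(V')$-algebras. Hence $\epsilon$ lifts to an idempotent over the henselization of $V'$ at the generic point of $C'$. After shrinking again, it lifts over a connected affine variety which is \'etale over $V'$ and isomorphic to $V'$ over $C'$. Denote base change to this variety by $\sharp$.

The kernel and the image of $\epsilon$ are equivariant vector bundles on $R'^\sharp$. Let $Z$ be the total space of the kernel. Then $R^\sharp=R'^\sharp\times\fg$ is an equivariant vector bundle
$$R^\sharp\to Z,$$
whose fibers we denote by $\cL_z$. The variety $Z$ is smooth and affine, and a general point has a closed orbit and trivial stabilizer, since this is so in $R'$. Put
$$\Xi=\{(x',b): x'\in\Xi',\ b\in B_{x'}^0\}\subset Z .$$
The points of $R^\sharp$ over $\Xi$ are the tuples $(x',b+\ell)$ with $\ell\in[B_{x'}^c,B_{x'}^c]$. Such a tuple generates the algebra $B_{x'}[\ell]$, in which $\ell$ is central. This has two consequences.
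\begin{enumerate}
\item[(i)] The tuple is reducible.
\item[(ii)] It maps into $C$ only if $\ell$ is nilpotent.
\end{enumerate}
For (ii), note that the rank of the trace form on the algebra generated by a tuple is at most $\dim B$ over $C$, while it is larger if the semisimple part of $\ell$ is nonzero.

The divisor $v$ lifts to a divisor $v^\sharp$ over $V^\sharp=R^\sharp\git G$ with center $C$. Let $u$ be the divisor over $Z\git G$ obtained by restricting $v^\sharp$. Its center is $\Xi\git G$.

\emph{Step 2. Making the stabilizers in $Z$ cyclic.}
We claim that there are a $G$-stable ideal $I\subset\cO(Z)$ with zero set $\Xi$ and an invariant $f\in I$ such that all points of
$$Z_2=\Spec\cO(Z)[I/f]$$
have finite cyclic stabilizers, and $u$ has a center on $Z_2\git G$.

Blow up $Z$ along $\Xi$, discard the unstable points, and then apply Kirwan's procedure (\cite{Ki1}; see \cite{ER} for this generality). We get a birational equivariant morphism $Z_0\to Z$, where $Z_0$ has finite stabilizers and a geometric quotient projective over $Z\git G$. Because of the first blow-up, the points of $Z_0$ over $\Xi\git G$ map into $\Xi$.

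Choose a smooth affine model $Y_1\to Z_0/G$ on which $u$ appears. Let $Z_1$ be the normalization of the main component of $Z_0\times_{Z_0/G}Y_1$. It is affine with geometric quotient $Y_1$. Shrink $Y_1$ around the generic point of the divisor $u$. Then the stabilizers are trivial away from this divisor. Over it, each stabilizer acts faithfully on a smooth slice and fixes a hypersurface of the slice pointwise, so it is cyclic. Let $u_1$ be a prime divisor of $Z_1$ over $u$. Then $u_1(I_\Xi)>0$, where $I_\Xi$ is the ideal of $\Xi$.

The morphism $Z_1\to Z$ is an isomorphism over a dense open subset of $Z\git G$. Hence $\cO(Z_1)=\cO(Z)[I_1/f]$ for a $G$-stable ideal $I_1$ and an invariant $f\in I_1$. Multiplying both by a nonzero invariant in $I_\Xi$, we may assume $I_1\subset I_\Xi$. Put $I=I_1+I_\Xi^k$, where $k\,u_1(I_\Xi)\ge u_1(f)$. Then $Z_2$ maps equivariantly to $Z_1$, and $u_1\ge0$ on $\cO(Z_2)$. This proves the claim.

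\emph{Step 3. A model on which translations act.}
Let $\tilde Z$ be the blow-up of $Z$ along $I$, and let $\tilde R=\tilde Z\times_ZR^\sharp$, a vector bundle over $\tilde Z$. A point of $\tilde R$ is semistable if, for some $k>0$, the ideal $I^k\cO_{\tilde R}$ is generated there by an invariant element of $I^k\cO(R^\sharp)$. The good quotient of the semistable locus is
$$W^\sharp=\Proj\bigoplus_{k\ge0}\big(I^k\cO(R^\sharp)\big)^G .$$
This is the blow-up of $V^\sharp$ along $J=(I^k\cO(R^\sharp))^G$ for a sufficiently divisible $k$. The zero set of $J$ is the image of $R^\sharp|_\Xi$. It contains $C$, it lies over $C'$, and by (i) it lies in the singular locus.

The \'etale map $V^\sharp\to V$ is an isomorphism over every closed subscheme supported over $C'$. So $W^\sharp$ is the base change of a blow-up $W\to V$ along a subscheme supported in the singular locus. The functorial resolution of $W$ is a desingularization of $V$, and $v$ appears on it. Hence $v^\sharp$ appears on the functorial resolution of $W^\sharp$. There it is either exceptional over $W^\sharp$ or a component of the zero set of $J$. Let $\Delta\subset W^\sharp$ be the center of $v^\sharp$. By (F), a local vector field on $W^\sharp$ which is tangent to the zero set of $J\cO_{W^\sharp}$ is tangent to $\Delta$.

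This applies to the vector fields induced by invariant vertical vector fields of $\tilde R\to\tilde Z$, defined over affine open subsets of $W^\sharp$. Indeed, these kill $\cO_{\tilde Z}$ and so preserve $I\cO_{\tilde R}$. Their flows therefore preserve the preimage of $\Delta$ in the semistable locus of $\tilde R$.

\emph{Step 4. Conclusion.}
Take a general point of $\Delta$ and a point $(z,\ell)$ in the closed orbit over it, with $z\in\tilde Z$ and $\ell\in\cL_z$. Its stabilizer $H$ is reductive. Since $J$ vanishes on $C$ and the point is semistable, $z$ lies over a point $(x',b)\in\Xi$. Thus $\cL_z=[B_{x'}^c,B_{x'}^c]$.

The invariant vertical vector fields are tangent to $\{z\}\times\cL_z^H$. As the orbit is closed, their values at $(z,\ell)$ fill $\cL_z^H$. So the preimage of $\Delta$ contains a neighborhood of $(z,\ell)$ in $\{z\}\times\cL_z^H$. By (ii), all elements of $\cL_z^H$ are nilpotent. But the trace form is nondegenerate on $\cL_z^H$, because $H$ is reductive. Hence
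$$\cL_z^H=0,\qquad \ell=0 .$$

Restricting invariants to the zero section, we see that $z$ is semistable in $\tilde Z$. So the rational map from $W^\sharp$ to $\Proj\bigoplus(I^k)^G$ is defined at our general point of $\Delta$, and sends it to a general point of the center of $u$. That point lies in the open subset $Z_2\git G$. Therefore $z\in Z_2$, and $H$ is finite cyclic. Since $H$ fixes $x'$, it is generated by the class of a semisimple element of $B_{x'}^c$. So it fixes a Cartan subalgebra of $\cL_z$ pointwise. Thus $\cL_z=0$.
\end{proof}

\subsection{Divisors over the other strata}

\begin{proposition}\label{three}
Up to conjugation $\hat\Lambda=\fq\otimes\hO+t\Mat_h(\hO)$, where $\fq$ is some $\fq_{(k,h-k)}$, or some $\fq_{[e]}$, or the algebra of block diagonal matrices with $s\ge2$ blocks of equal size.
\end{proposition}

\begin{proof}
We first show that $x'$ generates $\Lambda_v$. By Proposition \ref{free}, the discriminant of $x_1$ is a unit in $\cO_v$. So we may assume that $\hO[x_1]$ is the ring of all diagonal matrices. A ring containing it contains a matrix $y$ if and only if it contains each $y_{ab}e_{ab}$. For general $c\in\cc$, each entry of $x_2+cx_n$ divides the corresponding entries of $x_2$ and $x_n$. Thus $x_1,x_2+cx_n,x_3,\dots,x_{n-1}$ generate $\Lambda_v$. The automorphisms $x_2\mapsto x_2+cx_n$ of $V$ form a divisible group, so they fix each of the finitely many essential divisors. They therefore preserve $\Lambda_v$, and our assertion follows.

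Let $v'$ be the divisor over $V'$ obtained by restricting $v$, and let $\Lambda'$ be the $\cO_{v'}$-order generated by $x'$. Then $\Lambda_v=\Lambda'\otimes\cO_v$, so $\Lambda'$ is not Azumaya.

Let $\Gamma\supset\Lambda'$ be any $\cO_{v'}$-order which is not Azumaya. Write $x_n=\sum c_i\gamma_i$ in a basis $\gamma_i$ of $\Gamma^0$. The $c_i$ lie in $\cO_v$, and they freely generate $\cc(V)$ over $\cc(V')$. All traces of words lie in $\cO_{v'}[c_i]$. Hence, for a sufficiently small smooth model $Y'\to V'$ on which $v'$ appears as a divisor $D'$, we get a birational morphism
\begin{equation}\label{tot}
Y'\times\bA^{h^2-1}\to V .
\end{equation}
Over the irreducible locus of $V'$, the variety $V$ is a vector bundle, and generically the $\gamma_i$ form a frame. So we may assume that \eqref{tot} is an open immersion outside $D=D'\times\bA^{h^2-1}$. The divisor $D$ maps into the singular locus, for otherwise $\Gamma\otimes\cO_{\ord_D}$ would contain an Azumaya order and thus be Azumaya. The center of $v$ lies in $D$, and Lemma \ref{patch} gives $v=\ord_D$.

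In particular $v$ is unramified over $v'$, and the $c_i$ are algebraically independent modulo $\mathfrak m_v$ over the residue field $\kappa'$ of $v'$. Since $x_n\in\Lambda'\otimes\cO_v$, it follows that $\Gamma=\Lambda'$. Thus \emph{every order strictly containing $\Lambda'$ is Azumaya.}

Now let $\Gamma$ be a maximal order containing $\Lambda'$. If it is not Azumaya, it equals $\Lambda'$, and (O1) gives $\fq=\fq_{[e]}$. Suppose it is Azumaya. By Nakayama's lemma $\Lambda'+\mathfrak m_{v'}\Gamma$ is a proper suborder of $\Gamma$, so it equals $\Lambda'$. Hence $\Lambda'$ is the preimage of a maximal proper subalgebra $\bar\Lambda$ of the central simple $\kappa'$-algebra $\bar\Gamma=\Gamma/\mathfrak m_{v'}\Gamma$. We argue as in \cite{Ra}. If $\bar\Lambda$ has a nonzero radical $\mathfrak n$, or a nontrivial central idempotent $\eta$, then left multiplication by $\bar\Lambda$ preserves the nonzero proper right ideal $\mathfrak n\bar\Gamma$ or $\eta\bar\Gamma$. By maximality $\bar\Lambda$ is the stabilizer of this ideal, and $\fq=\fq_{(k,h-k)}$. Otherwise $\bar\Lambda$ is simple. Over an algebraic closure it is then a product of matrix algebras of equal size, and it contains a Cartan subalgebra. This is the third case.
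\end{proof}

By Lemma \ref{generic}, $v$ is the order of vanishing along $(\fq^0)^n$. To prove Proposition \ref{upper}, it remains to exclude the third case.

\subsection{The block diagonal case}
In this case we use the model \eqref{toric} of $V$ at a general point of $C$. The exponents of invariant Laurent monomials in the arrows are the integral circulations on the graph of arrows. Let $\mu_i$ be the flow through the vertex $i$. Then $v$ is the restriction of the monomial valuation $\mu_1+\dots+\mu_s$.

If $s=2$, then $\mu_1=\mu_2$ and $v$ takes only even values, which is absurd. Let $s\ge3$. Let $I$ be the radical ideal in $\cO(V)$ of the semisimple tuples having a direct summand of dimension $h/s$. In the local model, $I$ is generated by the monomials with $\mu_i\ge1$ for all $i$. By the integrality theorem for network flows, its Newton polyhedron is the set of nonnegative real circulations with all $\mu_i\ge1$.

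The function $\sum\mu_i$ is minimal on the face $\mu_1=\dots=\mu_s=1$. Each arrow lies on a Hamiltonian cycle, so this face contains a circulation which is positive on all arrows. Its normal cone is therefore spanned by $\mu_1,\dots,\mu_s$. For distinct $i,j,k$, a $3$-cycle through $i,j,k$ minus a $2$-cycle through $j,k$ has flow $1$ through $i$ and flow $0$ through the other vertices. So this cone is regular, of dimension $s$.

Thus the normalized blow-up of $V$ along $I$ is smooth at the generic point of the center of $v$, and this center has codimension $s$. This contradicts Lemma \ref{patch}, and Proposition \ref{upper} is proved.

\subsection{Proof of Theorem \ref{main}}\label{end}
Let $v$ be an essential divisor of $M$, and let $U$ be a chart meeting its center. If $Y$ is any desingularization of $V$, then $U\times_VY$ is one of $U$, and $v$ appears on it by Lemma \ref{patch}. As $U\times_VY\to Y$ is smooth, $v$ lies over an exceptional divisor of $Y$, namely $v|_{\cc(V)}$. So $v|_{\cc(V)}$ is essential. By Proposition \ref{upper} and Lemma \ref{divisors}(3), $v$ is on our list; note that $[2]=(h/2,h/2)$. The converse is Proposition \ref{lower}. The last sentence of the theorem follows from Lemma \ref{patch}. \qed

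\section{Geometric consequences}

\subsection{The Nash problem}
Consider the irreducible components of the space of arcs on $M$ which start in the singular locus. Sending a component to the valuation of its generic arc gives an injection into the set of essential divisors \cite{Na}, \cite[Theorem 2.15]{IK}. Nash asked whether this map is onto.

\begin{corollary}\label{nash}
The image of the Nash map of $M$ consists of the $\lfloor h/2\rfloor$ divisors $v_{(k,h-k)}$. The map is bijective if and only if $h\le2$.
\end{corollary}

\begin{proof}
We work on a chart $U$. The arcs not contained in the singular locus are dense \cite[Lemma 2.12]{IK}. As in \S\ref{orders}, such an arc lifts, after extending its residue field, to an arc on $R_U$ which starts in some $Q_{(k,h-k),U}$. The arcs of the smooth variety $R_U$ starting in this subvariety form an irreducible family, whose generic member induces $v_{(k,h-k)}$. So no other divisor is in the image. Each of these is in the image, because their centers are the irreducible components of the singular locus. For $h\ge3$ the essential divisor $v_{[h]}$ is missed.
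\end{proof}

\subsection{Minimal desingularizations}
Call a desingularization $S$ of $M$ \emph{minimal} if all its exceptional divisors are essential. Equivalently, for every desingularization $Y$ the map $Y\dashrightarrow S$ is a birational contraction, meaning that its inverse contracts no divisor. By Theorem \ref{main}, a desingularization can have an irreducible exceptional divisor, as Seshadri's does, only if $h=2$.

\begin{theorem}\label{minimal}
\begin{enumerate}
\item If $h=2$, then $M$ has a unique projective minimal desingularization. For $r=2$ it is Seshadri's.
\item If $h\ge5$, then $M$ has no projective minimal desingularization.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $M$ is locally factorial, a projective desingularization carries a relatively ample divisor $-\sum k_DD$, where $D$ runs over the exceptional divisors and $k_D>0$.

(1) By this remark, the only candidate is $\Proj\bigoplus_k\mathfrak a_k$, where $\mathfrak a_k$ is the ideal sheaf defined by $v_{(1,1)}\ge k$. On a chart, $\mathfrak a_k$ consists of the invariants in the $k$-th power of the ideal of $Q_{(1,1),U}$. So it is the pull-back of the corresponding ideal on $V$.

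Take rank 2 and trivial determinant on a curve of genus $n$. By \cite[Theorem 5.6]{KL}, Seshadri's projective desingularization arises from Kirwan's by contracting all exceptional divisors except the one over the Kummer variety. So it is the above $\Proj$. Using a chart at $\cO\oplus\cO$, we see that the corresponding $\Proj$ over $V$ is a projective desingularization near the vertex, with $w_{(1,1)}$ as its only exceptional divisor. By homogeneity this holds over all of $V$. Now pull back to the charts of $M$ and use Lemma \ref{divisors}(3).

(2) A subset of $\zz/h$ with at least two elements cuts the circle of length $h$ into arcs, and so defines a composition up to rotation. The essential divisors correspond to the subsets with two elements and to the cosets of subgroups of order at least $3$. Call these subsets essential. Put
$$\sigma=\zz/h-\{0\}\ \text{ for $h$ odd},\qquad \sigma=\{0,1,h/2,h/2+1\}\ \text{ for $h$ even}.$$
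Every essential subset $\tau\subset\sigma$ has a translate $\tau'\ne\tau$ contained in $\sigma$. Indeed, for $h$ odd a pair has $h-2$ translates in $\sigma$, and a proper subgroup of order $e$ has $h/e-1\ge2$ cosets in $\sigma$. For $h\ge6$ even, the only essential subsets of $\sigma$ are the pairs, and each of the distances $1$, $h/2-1$, $h/2$ occurs twice.

Suppose that $Y$ is projective and minimal. Let $\bh=(h_1,\dots,h_s)$ correspond to $\sigma$. Pull $Y$ back to the affine variety $\Sigma\git T$ at a general direct sum of type $\bh$, and put $\nu=\nu_{(\{1\},\dots,\{s\})}$. Since $\nu(\delta)=1$, the center of $\nu$ lies on exactly one exceptional divisor $D$, and $\nu(D)=1$. By Lemma \ref{divisors}(4), $\ord_D=\nu_\rho$ for some $\rho$ of essential type, and $\nu_\rho\le\nu$ on regular functions.

Apply this inequality to a cycle $1\to2\to\dots\to s\to1$. It shows that the blocks of $\rho$ are consecutive arcs of this cycle. Thus $\rho$ is given by an essential subset $\tau\subset\sigma$. Let $\rho'$ be given by $\tau'$. Then $\nu_{\rho'}\le\nu$, as one sees by rotating both orderings to start at a point of $\tau'$. Also $\nu_{\rho'}=\ord_{D'}$ for a divisor $D'\ne D$ lying over the same divisor of $Y$ as $D$. In particular $D$ and $D'$ have the same coefficient $-k$ in the ample divisor.

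The center of $\nu$ is not contained in $D'$. So some multiple $l$ of the ample divisor has a section which vanishes on $D'$ but not on that center. This section is a regular function $f$ with $\nu(f)=lk<\nu_{\rho'}(f)$, a contradiction.
\end{proof}

\begin{remark}\label{nomorphism}
The contraction $Y\dashrightarrow S$ in (1) is a morphism for Kirwan's desingularization in rank 2 \cite[Theorem 4.1]{KL}, but not for all $Y$. Let $r=2$ and $g=n\ge4$, and work on $V$. Let $v'$ and $v_1$ be the orders of vanishing at the origins of $R'$ and $R$. Choose $t\in\cc(V')$ homogeneous of degree one, and form the model \eqref{tot} with the Azumaya $\cO_{v'}$-order generated by $x_1/t,\dots,x_{n-1}/t$. Its divisor $D$ maps to the reducible tuples $(0,\dots,0,x_n)$ and contains the center of $v_1$, and $v_1(D)=1$. By Lemma \ref{patch}, its pull-back to a chart at $\cO\oplus\cO$ is, near the generic point of this center, an open subset of a projective desingularization $Y$ of $M$.

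Let $D_S$ be the exceptional divisor of $S$. The invariant $\tr(x_1x_2x_n)$ vanishes on the singular locus and has order $2$ along $D$. So a morphism $Y\to S$ would give $v_1(D_S)\le2$. On the other hand, by \cite[\S5]{KL} the divisor $v_1$ has discrepancy $3g-1$ over $M$ and $5$ over $S$, and $D_S$ has discrepancy $g-2$. Hence $v_1(D_S)=3$.
\end{remark}

\end{document}
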